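\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\MF}{{\mathcal{MF}}}
\newcommand{\Fil}{\mathrm{Fil}}
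\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acr}{A_{\mathrm{crys}}}

\title[Periodic Higgs bundles and pointwise crystalline representations]
{Periodic Higgs bundles and pointwise crystalline representations of
algebraic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bX$ be a smooth projective scheme over $W(k)$, with $k$
algebraically closed of odd characteristic $p$. Lan, Sheng and Zuo
proved that periodic Higgs-de Rham sequences of level $n\leq p-2$ on
the closed fiber are equivalent to those mod $p$ representations of the
fundamental group of the generic fiber which come from a
Fontaine-Faltings module on $\bX$. We remove this global hypothesis on
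the representation: it is enough that its fibers at rational points be
crystalline Galois modules. For $n\leq p-3$ one may use any set of
points which is Zariski dense modulo $p$. For $n=p-2$ this is false, but
density modulo $p^2$ suffices. There is no condition of rank,
irreducibility or liftability. The underlying criterion holds for all
$p$-power torsion coefficients and on every smooth formal scheme over
$W(k)$.
\end{abstract}

\maketitle

\section{Introduction}
On a complex projective manifold, the work of N. Hitchin \cite{Hi} and
C. Simpson \cite{Si} matches polystable Higgs bundles with vanishing
Chern classes and semisimple representations of the fundamental group.
Graded Higgs bundles are matched with variations of Hodge structure.
G. Lan, M. Sheng and K. Zuo \cite{LSZ1} found a counterpart of the
second statement in characteristic $p$. Their Higgs-de Rham sequences
are obtained by alternately applying the inverse Cartier transform of
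Ogus and Vologodsky \cite{OV} and taking the grading of a Griffiths
transverse filtration.

Let $k$ be an algebraically closed field of odd characteristic $p$. Put
$W=W(k)$ and $K=W[1/p]$, and fix an integer $0\leq n\leq p-2$. Let $\bX$
be a connected smooth projective $W$-scheme with generic fiber $\bX^0$
and closed fiber $X$. G. Faltings \cite{Fa} defined a category
$\MF^\nabla_{[0,n]}(\bX/W)$ and a fully faithful contravariant functor
$\DD$ from it to representations of $\pi_1(\bX^0)$ on finite abelian
$p$-groups. A representation is called \emph{crystalline of level
$\leq n$} if it is dual to some $\DD(H)$. The equivalence in the main
theorem of \cite{LSZ1} identifies the periodic Higgs-de Rham sequences
of type $(0,f)$ and level $\leq n$ with the $\F_{p^f}$-representations
which are crystalline of level $\leq n$. It was later lifted to $W/p^m$
and to $W$ in \cite{LSZ2}.

The Galois side of this equivalence is defined as the image of a
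functor. To attach a Higgs bundle to a given representation, one must
already know that it comes from a filtered flat module with Frobenius on
the whole of $\bX$. We show that this follows from a condition on
representations of the Galois group $G_K$ alone.

A point $x\in\bX(W)$ turns a representation $V$ into a $G_K$-module
$V_x$. We call a finite $G_K$-module \emph{crystalline of level $\leq n$}
if it is a quotient of a stable lattice in a crystalline representation
whose Hodge filtration has its jumps in $[0,n]$. Here $\Q_p(-1)$ jumps
at $1$. By Fontaine and Laffaille \cite{FL}, this is the previous notion
for $\bX=\Spec W$.

A subset $\Sigma\subset\bX(W)$ is \emph{dense modulo $p$} if its image
in $X$ is Zariski dense. It is \emph{dense modulo $p^2$} if its image is
Zariski dense in the Greenberg transform, the $k$-variety whose set of
points is $\bX(W/p^2)$. We call $\Sigma$ a \emph{test set} if
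\[
n\leq p-3\text{ and $\Sigma$ is dense modulo $p$,}\quad\text{or}\quad
n=p-2\text{ and $\Sigma$ is dense modulo $p^2$.}
\]
The set of all points is always a test set.

\begin{theorem}[Corollary \ref{higgs}]\label{intro-higgs}
Let $\Sigma$ be a test set. The functor of Lan, Sheng and Zuo is an
equivalence from the category of periodic Higgs-de Rham sequences of
type $(0,f)$ and level $\leq n$ on $X$ to the category of all continuous
finite dimensional $\F_{p^f}$-representations $V$ of $\pi_1(\bX^0)$ such
that $V_x$ is crystalline of level $\leq n$ for every $x\in\Sigma$.
\end{theorem}

No relation between the fibers at different points is assumed, not even
the equality of their Hodge numbers. The theorem comes from a statement
which needs neither projectivity nor coefficients of characteristic $p$.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $\bX$ be a connected smooth separated $p$-adic formal scheme over
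$W$, and let $\Sigma\subset\bX(W)$ be a test set. A local system $V$ of
finite abelian $p$-groups on the generic fiber is crystalline of level
$\leq n$ if and only if $V_x$ is so for every $x\in\Sigma$.
\end{theorem}

It gives the analogue of Theorem \ref{intro-higgs} for periodic flows
over $W$ (Corollary \ref{flows}). It also produces periodic Higgs
bundles from families for which no integral model is given.

\begin{corollary}[Corollary \ref{families}]
Let $g:Y\to\bX^0$ be smooth and proper, and suppose that its fibers over
a test set have good reduction. For $i\leq n$, the local system
$R^ig_*\F_p$ comes from a periodic Higgs-de Rham sequence on $X$.
\end{corollary}

The two cases in the definition of a test set reflect a real difference.

\begin{proposition}[Proposition \ref{sharp}]
If $\bX$ is affine of positive dimension, the criterion fails for every
$\Sigma$ which is not dense modulo $p$. If $n=p-2$, it fails for a
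certain set which is dense modulo $p$ on an elliptic curve.
\end{proposition}

The closest earlier results concern $\Z_p$-local systems. Liu and Zhu
\cite{LZ} showed that one fiber detects the de Rham property. Guo and
Yang \cite{GY} showed that sufficiently many classical points detect the
crystalline property; see also Moon \cite{Mo} for purity and Diao and
Yao \cite{DY} for rigidity. These are statements about the local system
with $p$ inverted. They do not apply to a torsion local system, whose
fibers may have crystalline lifts that do not fit into any family. To
our knowledge Theorem \ref{intro-main} is the first such criterion for
torsion Fontaine-Faltings modules.

The proof uses the prisms of Bhatt and Scholze \cite{BS1,BS2}. The
Breuil-Kisin modules at the points of $\Sigma$ have an ultraproduct,
which lives over a large perfect extension of the function field of $X$.
The main step is to descend it to the function field. The obstruction is
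a cocycle with a pole. Frobenius multiplies the order of this pole by
$p$, up to a loss of at most one which is controlled by Cartier descent.
On the other hand the order can grow by at most $n$. This is a
contradiction unless $n=p-2$, and in that case we use the second Witt
coordinates of the points.

The last step passes from a prismatic crystal to an object of Faltings'
category. It adapts a construction of Breuil \cite{Br}. Closely related
comparisons are due to Tsuji \cite{Ts}, W\"urthen \cite{Wu},
Imai-Kato-Youcis \cite{IKY} and Terentiuk-Vologodsky-Xu \cite{TVX}. We
include a proof because we need it for torsion modules which are not yet
known to be locally free.

Section 2 sets up the lattices with which we work. Section 3 constructs
such a lattice from the pointwise hypothesis, and Section 4 turns it
into a Fontaine-Faltings module. Section 5 contains the criterion, its
consequences for Higgs bundles, and the examples.

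\section{Prismatic lattices}
In Sections 2--4, $\bX$ is a connected smooth separated $p$-adic formal
scheme over $W$ of relative dimension $N$, and $V$ is a local system of
finite $\Z/p^m$-modules on its generic fiber. Let $\sO$ be the completed
local ring of $\bX$ at the generic point of $X$, and $\kappa$ its
residue field. We write $y^{[j]}=y^j/j!$, also for multi-indices.

Put $\fS=W[[u]]$, with $\varphi(u)=u^p$, and put $d=p-u$. Let $A$ be a
$p$-complete $p$-torsion free $W$-algebra with a Frobenius lifting and a
$W$-morphism $\Spf A\to\bX$. Then $(A[[u]],d)$ is an object of the
prismatic site of $\bX$ relative to $\fS$, and so of the absolute
prismatic site. We call it a \emph{flat prism} if $A$ is noetherian and
$\Spec A/p\to X$ is flat.

A \emph{chart} is a nonempty affine open $\Spf R\subset\bX$ with
\'etale coordinates $t_1,\dots,t_N\in R^\times$. The formula
$F(t_l)=t_l^p$ defines Frobenius liftings on $R$ and on $\sO$. Thus a
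chart gives two flat prisms, $P=R[[u]]$ and $P_\eta=\sO[[u]]$.

We write $\sqcup$ and $\sqcup_\fS$ for coproducts of prisms in the
absolute and in the relative site, and $\pr_1,\pr_2$ for the two maps
into a coproduct. We usually omit $\pr_1$ from the notation. Two
standard facts will be used.
\begin{itemize}
\item The coproduct of a prism $Z$ with a flat prism is a prismatic
envelope. It is $(p,d)$-completely flat over $Z$
\cite[Proposition 3.13]{BS1}, hence flat when $Z$ is noetherian.
\item A nonzero flat prism over $\Spf\sO$ covers the final object of the
relative site of $\Spf\sO$. This holds because the Hodge-Tate stack is a
gerbe under a flat group scheme \cite[Proposition 5.12]{BL}.
\end{itemize}
In a coproduct of two flat prisms over a chart we put
\[
\xi_0=\frac{\pr_2(d)-d}{d},\qquad
\xi_l=\frac{\pr_2(t_l)-t_l}{d}\quad(1\leq l\leq N).
\]
The next lemma is well known; compare \cite{Ti}.

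\begin{lemma}\label{pd}
The ring $(P\sqcup P)/u$ is the $p$-completed divided power polynomial
algebra over $R$ in $\xi_0,\dots,\xi_N$. The ring $(P\sqcup_\fS P)/u$ is
the one in $\xi_1,\dots,\xi_N$. The same holds for $P_\eta$, over $\sO$.
\end{lemma}
\begin{proof}
Modulo $u$ we have $d=p$. Let $B$ be a $p$-complete $p$-torsion free
$\delta$-algebra over $R$. A $\delta$-map $(P\sqcup P)/u\to B$ over $R$
is the same as a choice of elements $\xi_i\in B$ with
\[
\varphi(\xi_0)=p^{p-1}\xi_0^p,\qquad
\varphi(\xi_l)=\big((t_l+p\xi_l)^p-t_l^p\big)/p .
\]
The right sides are divisible by $p$, so the $\xi_i$ have all divided
powers in $B$ \cite[Lemma 2.35]{BS1}. Conversely these formulas define a
Frobenius lifting on the divided power algebra, since
$\varphi(\xi_i^{[j]})$ and $(\xi_i^{[j]})^p$ are both divisible by $p$
for $j\geq1$. The two rings therefore have the same universal property.
The other cases are identical.
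\end{proof}

By \cite[Corollary 3.7]{BS2}, $V$ determines a Laurent $F$-crystal $M$.
We evaluate it only on prisms $(Z,d)$ in which $p,d$ is a regular
sequence. Then $M(Z)$ is a $Z[1/d]/p^m$-module with an isomorphism
$\varphi^*M(Z)\cong M(Z)$. It is exact in $V$, and it commutes with base
change in $Z$ and with pull-back in $\bX$. If $pV=0$, it is projective
of rank $\dim V$ over $Z[1/d]/p$. On a perfect prism over which $V$ is
trivialized, it is $V\otimes Z[1/d]$. Note that inverting $d$ and
inverting $u$ are the same modulo $p^m$.

A \emph{lattice} in $M(A[[u]])$ is a finitely generated
$A[[u]]$-submodule $L$ with $L[1/u]=M(A[[u]])$. We denote by
$\varphi^*L$ the submodule generated by $\varphi(L)$. If $A$ is $R$ or a
discrete valuation ring with uniformizer $p$, then $\varphi$ is flat and
this is indeed the pull-back of $L$. The lattice has \emph{height
$\leq n$} if
\[
d^nL\subset\varphi^*L\subset L,
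\]
and it is \emph{$c$-bounded} if
$u^cL\subset\varphi^*L\subset u^{-c}L$. Since $d$ divides $u^m$ modulo
$p^m$, a lattice of height $\leq n$ is $mn$-bounded. We recall the usual
estimates.

\begin{lemma}\label{unique}
Let $A$ be a discrete valuation ring with uniformizer $p$.
\begin{itemize}
\item[(i)] Both properties pass to the lattices induced on \'etale
$\varphi$-submodules and quotients of $M(A[[u]])$.
\item[(ii)] If $L$ and $L'$ are $c$-bounded, then $u^{cm}L\subset L'$.
\item[(iii)] There is at most one lattice $L$ of height $\leq n$. If it
exists, $L/pL$ is free over $(A/p)[[u]]$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement (i) is clear for quotients. For submodules it follows from the
flatness of $\varphi$.

To compare $L$ and $L'$, replace $L$ by $L+L'$. Filtering by the
submodules $p^iM$ and using (i), we reduce to $m=1$. Let $s\geq0$ be
minimal with $u^sL\subset L'$. By elementary divisors, $ps$ is minimal
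with $u^{ps}\varphi^*L\subset\varphi^*L'$. For $c$-bounded lattices we
get $ps\leq s+2c$, so $s\leq c$. For lattices of height $\leq n$ we get
$ps\leq s+n$, so $s=0$.

Finally $pL$ and $L\cap pM$ are lattices of height $\leq n$ in $pM$.
They are equal, so $L/pL$ has no $u$-torsion.
\end{proof}

We say that an $R/p^m$-module is \emph{torsion free} if it embeds in its
localization at the prime ideal $pR$.

\begin{definition}\label{def-lattice}
A \emph{prismatic lattice of height $\leq n$} in $M$ consists of a
lattice $\fM(P)\subset M(P)$ of height $\leq n$ for every chart, such
that $M(P)/\fM(P)$ is torsion free, and such that for any two charts
$\fM(P)$ and $\fM(P')$ have the same pull-back in $M(P\sqcup P')$.
\end{definition}

\section{Descent from a generic point}
This section contains the main argument. Its goal is the following
result.

\begin{theorem}\label{lattice}
If $V_x$ is crystalline of level $\leq n$ for all $x$ in a test set
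$\Sigma$, then $M$ has a prismatic lattice of height $\leq n$.
\end{theorem}

We first replace $\Sigma$ by one point with a large residue field. Fix a
chart $\Spf R$, and discard the points of $\Sigma$ outside it. Let
$\fS^{(1)}$ be the self-coproduct of $\fS$ in the absolute site of
$\Spf W$.

\begin{lemma}\label{generic}
There are an algebraically closed field $\kappa'\supset k$, a
$W$-algebra map $\sO\to W(\kappa')$, and a lattice $\fL$ of height
$\leq n$ in $M(Q)$, where $Q=W(\kappa')[[u]]$, with these properties.
\begin{itemize}
\item[(a)] The two pull-backs of $\fL$ generate the same submodule of
$M(W(\kappa')\hat\otimes_W\fS^{(1)})$.
\item[(b)] If $n=p-2$, the residues $b_1,\dots,b_N\in\kappa'$ of the
elements $(\varphi(t_l)-t_l^p)/p$, computed in $W(\kappa')$, are
algebraically independent over $\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in\Sigma$, let $M_x$ be the value of $M$ on $\fS$, placed over
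$\bX$ by $x$. Write $V_x$ as a quotient of a crystalline lattice with
jumps in $[0,n]$. That lattice is the \'etale realization of a prismatic
$F$-crystal on $\Spf W$ \cite[Theorem 1.2]{BS2}. The value of this
crystal on $\fS$ is the module of Kisin \cite{Ki}, which has height
$\leq n$. Its image $L_x\subset M_x$ is a lattice of height $\leq n$
whose two pull-backs to $\fS^{(1)}$ agree. It can be generated by $r$
elements, where $r$ is the length of $V$.

Put $A=W^\Sigma=W(k^\Sigma)$, so that $A[[u]]=\fS^\Sigma$. Evaluation at
the points gives a map $R\to A$. Put $M_A=M(A[[u]])$. It is a successive
extension of finite projective $k^\Sigma((u))$-modules, so it embeds in
$\prod_xM_x$. Define
\[
L_A=\{y\in M_A:\ y_x\in L_x\text{ for all }x\in\Sigma\}.
\]
Choose any lattice $L_0\subset M_A$. It is $c$-bounded for some
$c\geq mn$, and so are its images $L_{0,x}$. Lemma \ref{unique} gives
\[
u^{cm}L_{0,x}\subset L_x\subset u^{-cm}L_{0,x}\qquad\text{for all }x.
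\]
Hence $u^{cm}L_0\subset L_A$, and there are $y_1,\dots,y_r\in L_A$ whose
values generate every $L_x$. Coefficients chosen in $\fS$ at each point
define an element of $A[[u]]$. It follows that the $y_i$ generate $L_A$,
and that $L_A$ is a lattice of height $\leq n$.

For $y\in L_A$, consider the class of $\pr_2(y)$ in
$(M_A/L_A)\otimes_\fS\fS^{(1)}$. It lies in
$(M_A/L_A)[u^s]\otimes_\fS\fS^{(1)}$ for some $s$. The module
$\fS^{(1)}/(p^m,u^s)$ is free over $\fS/(p^m,u^s)$. The coordinates of
our class in a basis vanish at every $x$, so they are zero. By symmetry
the two pull-backs of $L_A$ generate the same submodule.

Let $Y$ be $\Spec R/p$ if $n\leq p-3$, and its Greenberg transform if
$n=p-2$. The latter is $\Spec(R/p)[b_1,\dots,b_N]$, where $b_l$ is the
second Witt coordinate of $t_l$. By density, the coordinate ring of $Y$
embeds in $k^\Sigma$. Choose a prime ideal of $k^\Sigma$ lying over the
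zero ideal, and let $\kappa'$ be the quotient. It is an ultrapower of
$k$, hence an algebraically closed field, and it contains the function
field of $Y$. So the map $R\to W(\kappa')$ extends to $\sO$, and (b)
holds. Let $\fL$ be generated by the image of $L_A$. The height
condition and (a) are preserved under this base change.
\end{proof}

The ring $Q$ is a flat prism over $\Spf\sO$. Put
$Q^{(1)}=Q\sqcup_\fS Q$ and $\partial=\pr_2-\pr_1$. By a
\emph{Higgs crystal} we mean a finitely generated crystal $G$ on the
relative site of $\Spf\sO$ which is killed by $(p,u)$. By flat descent
it can be described on either of the covers $Q$ and $P_\eta$. On
$P_\eta$, Lemma \ref{pd} identifies it with a finite dimensional
$\kappa$-vector space $E$ with commuting nilpotent operators
$\theta_1,\dots,\theta_N$. The descent datum is
\[
\pr_2(e)=\sum_I\xi^{[I]}\theta^Ie .
\]
The crystal $\varphi^*G$ is killed by $(p,u^p)$. For a section $z$ of
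$G$, we write $\varphi(z)$ for the section $1\otimes z$ of $\varphi^*G$.

We compute $\varphi^*G/u^2$. The ring $(P_\eta\sqcup_\fS P_\eta)/u^2$ is
$p$-torsion free. In it $\varphi(d)=p$, and
$d^{[j]}=p^{[j]}-p^{[j-1]}u$ is divisible by $p$ for $j\geq2$. The
element $\varphi(\xi_l)=((t_l+d\xi_l)^p-t_l^p)/p$ lies in the divided
power ideal generated by $d$. Therefore, modulo $(p,u^2)$,
\[
\varphi(\xi_l)\equiv d\,t_l^{p-1}\xi_l,\qquad
\varphi(\xi^{[I]})\equiv0\quad\text{for }|I|\geq2 .
\]
So the descent datum of $\varphi^*G/u^2$ is given, for
$y=y_0+uy_1$ with $y_i\in F^*E$, by
\begin{equation}\label{cartier}
\pr_2(y)=y+d\sum_l\xi_l\nabla_ly_0,\qquad
\nabla_l=\frac{\partial}{\partial t_l}+t_l^{p-1}F^*\theta_l .
\end{equation}
This connection is the local inverse Cartier transform of \cite{OV}, up
to sign. Note also that $\varphi^*G/u$ has zero Higgs field.

\begin{lemma}\label{key}
Let $G$ be a Higgs crystal and $z\in G(Q^{(1)})$ a \v Cech cocycle. If
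$\varphi(z)\equiv0$ modulo $u^2$, then $z=0$.
\end{lemma}
\begin{proof}
The cocycle defines an extension $\tilde G$ of the trivial Higgs crystal
of rank one by $G$, together with an element $e\in\tilde G(Q)$ such that
$\partial e=z$. By hypothesis $\varphi(e)$ descends to a global section
of $\varphi^*\tilde G/u^2$. Let $y_0+uy_1$ be its value on $P_\eta$.
By \eqref{cartier} for $\tilde G$, we have $\nabla_ly_0=0$ for all $l$.
Jacobson's formula gives
\[
\nabla_l^p=-\big(1-t_l^{p(p-1)}F^*\theta_l^{p-1}\big)F^*\theta_l ,
\]
and the factor in brackets is invertible because $\theta_l$ is
nilpotent. Hence $y_0$ is killed by all $F^*\theta_l$, and then by all
$\partial/\partial t_l$. By Cartier descent, $y_0=1\otimes e_0$ with
$\theta_le_0=0$ for all $l$.

Thus $e_0$ is a global section of $\tilde G$, and on $Q$ we have
$\varphi(e)\equiv\varphi(e_0)$ modulo $u$. Since $Q/(p,u)=\kappa'$ is a
field, this implies $e=e_0$. So $z=\partial e=0$.
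\end{proof}

The level $p-2$ requires a refinement.

\begin{lemma}\label{key2}
Assume that $b_1,\dots,b_N$ are algebraically independent over $\kappa$.
Let $\lambda:G\to\varphi^*G/u$ be a morphism of Higgs crystals and
$z\in G(Q^{(1)})$ a cocycle. If $\varphi(z)\equiv u\lambda(z)$ modulo
$u^2$, then $z=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{key} it suffices to show that $\lambda(z)=0$. The image of
$z$ in $G/\ker\lambda$ satisfies an equation of the same form, and this
quotient has zero Higgs field. So we may assume that $G$ is trivial of
some rank $s$. Then $\lambda$ is a matrix $\Lambda$ over $\kappa$. We
write $(\cdot)^{(p)}$ for raising all entries to the $p$-th power.

For the trivial Higgs crystal of rank one, $H^0=\kappa$, and the classes
of the cocycles $\xi_1,\dots,\xi_N$ form a $\kappa$-basis of $H^1$. This
is clear on $P_\eta$. It then holds on $Q$, because the formula for
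$\xi_l$ defines a cocycle on the union of the two covers. Therefore
\[
z=\sum_l\omega_l\xi_l+\partial c,\qquad
\omega_l\in\kappa^s,\quad c\in\kappa'^s .
\]
In $Q^{(1)}/(p,u^2)$ we have
\[
\varphi(\xi_l)=\partial b_l+d\,t_l^{p-1}\xi_l,\qquad
\partial a=d\sum_l\frac{\partial a}{\partial t_l}\,\xi_l
\quad\text{for }a\in\kappa .
\]
Put $\beta=c^{(p)}+\sum_l\omega_l^{(p)}b_l\in\kappa'^s$. As $d=-u$
modulo $p$, the hypothesis reads
\[
\partial\beta-u\sum_l\omega_l^{(p)}t_l^{p-1}\xi_l
=u\Big(\sum_l\Lambda\omega_l\,\xi_l+\partial(\Lambda c)\Big).
\]
Reducing modulo $u$, we find that $\beta\in\kappa^s$. The left side is
then $u$ times a linear combination of the $\xi_l$ with coefficients in
$\kappa^s$. After division by $u$, we see that modulo $u$ the coboundary
$\partial(\Lambda c)$ is such a combination. It is therefore zero, and
$\Lambda c\in\kappa^s$. Now
\[
\sum_l(\Lambda\omega_l)^{(p)}b_l
=\Lambda^{(p)}\beta-(\Lambda c)^{(p)}\in\kappa^s .
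\]
The independence of the $b_l$ forces $\Lambda\omega_l=0$ for all $l$.
Hence $\Lambda z=0$.
\end{proof}

\begin{proposition}\label{descent}
The two pull-backs of $\fL$ to $Q^{(1)}$ agree. Equivalently, for every
chart there is a lattice $L\subset M(P_\eta)$ of height $\leq n$ which
has the same pull-back to $P_\eta\sqcup_\fS Q$ as $\fL$.
\end{proposition}
\begin{proof}
The equivalence is flat descent, applied to modules killed by a power of
$(p,u)$. When these conditions hold we say that $\fL$ \emph{descends};
it then defines a crystal on the relative site. The proof uses only the
restriction of $V$ to the Galois group of $\sO[1/p]$, the height of
$\fL$, and Lemma \ref{generic}(b).

We may replace $\sO$ by a finite unramified Galois extension $\sO_1$,
embedded in $W(\kappa')$. Indeed, $\sO_1$ is the ring of the same kind
for an \'etale $\bX$-scheme, and (b) still holds. A lattice of height
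$\leq n$ over $\sO_1[[u]]$ is Galois invariant by Lemma \ref{unique}, so
it comes from $\sO[[u]]$. The ring $P_\eta\sqcup_\fS Q$ is unchanged.

Wild inertia acts trivially on a simple mod $p$ representation of the
inertia group. Since $p$ is a uniformizer of $\sO$, the tame inertia
groups of $\sO[1/p]$ and of $K$ coincide. So, after an extension as
above, $V$ has a filtration whose graded pieces are killed by $p$ and
come from $G_K$. We argue by induction on the number of its steps.

If there is one step, then $M(Q)=M_0\otimes_{k((u))}\kappa'((u))$ for an
\'etale $\varphi$-module $M_0$ over $k((u))$, and the relative descent
datum is the constant one. By uniqueness, $\fL$ is invariant under
$\mathrm{Aut}(\kappa'/k)$. Viewed as a point of a Grassmannian, it is
therefore defined over $k$. So it descends.

In general, let $V_1\subset V$ be the first step and $V_2=V/V_1$. Let
$M_1,M_2$ be the corresponding Laurent crystals. By induction, the
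lattices induced by $\fL$ descend to crystals $\fL_1,\fL_2$. Put
\[
\fg=\mathcal{H}om(\fL_2/p,\fL_1),\qquad
\fh=\varphi^*\fg\subset\fg[1/u].
\]
By Lemma \ref{unique}(iii) these are crystals of free modules modulo
$p$. The height conditions give $u^n\fg\subset\fh$.

Let $L'$ and $L''$ be the two pull-backs of $\fL$ to $Q^{(1)}$. They
induce the same lattices on $M_1$ and on $M_2$. Hence $L''=(1+z)L'$ for
some $z\in\fg(Q^{(1)})[1/u]$, viewed as an endomorphism of $M$. The
class of $z$ modulo $\fg$ is uniquely determined, and it is a cocycle.
We must show that this class is zero.

We have $\varphi^*L''=(1+\varphi(z))\varphi^*L'$. The inclusions
$d^nL'\subset\varphi^*L'$ and $d^nL''\subset\varphi^*L''$ give
$d^n(z-\varphi(z))L'\subset\varphi^*L'$. Since $\varphi^*L'\subset L'$,
it follows that
\[
z-\varphi(z)\in u^{-n}\fh(Q^{(1)}).
\]
Suppose that $z=u^{-s}z_0$, where $s\geq1$ and $z_0\in\fg(Q^{(1)})$ is
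nonzero modulo $u$. Then $z_0$ gives a nonzero cocycle of the Higgs
crystal $G=\fg/u$, and
\[
\varphi(z_0)\equiv u^{(p-1)s-n}\cdot u^nz_0\pmod{u^{ps-n}\fh}.
\]
Here $u^nz_0\in\fh$ and $ps-n\geq2$. If $n\leq p-3$ or $s\geq2$, then
$(p-1)s-n\geq2$, and we contradict Lemma \ref{key}. If $n=p-2$ and
$s=1$, we contradict Lemma \ref{key2}, applied to the map
$\lambda:\fg/u\to\fh/u$ given by multiplication by $u^n$.
\end{proof}

It remains to pass to the absolute site and to extend over $X$.

\begin{proof}[Proof of Theorem \ref{lattice}]
Take two charts, and let $L\subset M(P_\eta)$ and $L'\subset M(P'_\eta)$
be given by Proposition \ref{descent}. We claim that they have the same
pull-back to $P_\eta\sqcup P'_\eta$. This can be checked on the cover
$Z=(P_\eta\sqcup P'_\eta)\sqcup_\fS Q$, where $\fS$ acts through the
first factor. Let $q,q':Q\to Z$ be the maps which are the canonical one
on $W(\kappa')$ and which send $u$ to the variables of $P_\eta$ and
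$P'_\eta$ respectively. By Proposition \ref{descent}, $L$ and $q(\fL)$
generate the same submodule of $M(Z)$, and so do $L'$ and $q'(\fL)$. By
Lemma \ref{generic}(a), so do $q(\fL)$ and $q'(\fL)$. This proves the
claim.

Define $\fM(P)=M(P)\cap L$. It is finitely generated. Indeed, by
d\'evissage we may take $m=1$. We then embed $M(P)$ as a direct summand
of a free module and use $(R/p)((u))\cap\kappa[[u]]=(R/p)[[u]]$.

On modules whose elements are killed by powers of $(p,u)$, base change
from $P$ to $P_\eta$ is localization at $pR$. Choose a lattice
$L_0\subset M(P)$ contained in $L$. Then $\fM(P)/L_0$ is the preimage of
$L/P_\eta L_0$ under the localization map of $M(P)/L_0$. So $\fM(P)$ is
a lattice, it generates $L$, and $M(P)/\fM(P)$ embeds in its
localization $M(P_\eta)/L$.

This embedding stays injective after the flat base changes $\varphi$ and
$P\to P\sqcup P'$. Hence the pull-backs of $\fM(P)$ along these maps are
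the preimages of the corresponding pull-backs of $L$. The remaining
conditions of Definition \ref{def-lattice} thus follow from the height
of $L$ and from the claim.
\end{proof}

\section{Fontaine-Faltings modules}
We recall the category $\MF^\nabla_{[0,n]}(\bX/W)$ from
\cite[Chapter II]{Fa}. An object is a coherent $p$-power torsion module
$H$ with an integrable connection $\nabla$ and a Griffiths transverse
filtration $H=\Fil^0\supset\dots\supset\Fil^{n+1}=0$. On each chart it
has $F$-linear maps $\varphi_a:\Fil^aH\to H$ with
$\varphi_{a-1}=p\varphi_a$ on $\Fil^aH$. These maps are horizontal, and
on different charts they are related by Taylor's formula. Finally, let
$\tilde H$ be the quotient of $\bigoplus_{a=0}^n\Fil^aH$ which
identifies $h\in\Fil^aH$, placed in degree $a-1$, with $ph$ in degree
$a$. The induced map $\Phi:F^*\tilde H\to H$ must be an isomorphism.

\begin{theorem}\label{module}
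If $M$ has a prismatic lattice $\fM$ of height $\leq n$, then $V$ is
dual to $\DD(H)$ for an object $H$ of $\MF^\nabla_{[0,n]}(\bX/W)$.
\end{theorem}

We construct in turn the connection, the filtration and the maps
$\varphi_a$. If a prism $Z$ over $\bX$ receives a map from the prism $P$
of a chart, we put $\fM(Z)=Z\otimes_P\fM(P)$. By Definition
\ref{def-lattice}, different choices give canonically and transitively
isomorphic modules.

Consider two charts $P=R[[u]]$ and $P'=R[[u']]$ on the same open set,
with Frobenius liftings $F$ and $F'$; they may be equal. Let $\sD$ be
the $p$-completed divided power envelope of the diagonal in
$R\hat\otimes_WR$, with the Frobenius lifting $F\otimes F'$. Angle
brackets will denote $p$-completed divided power polynomial algebras.
The rings
\[
R,\qquad R\langle u\rangle,\qquad\sD,\qquad\sD\langle u,u'\rangle,
\]
with the ideal $(p)$, are prisms over $\bX$ by means of the $p$-th power
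map from $R$ to their reductions modulo $p$. Frobenius gives morphisms
of prisms
\[
\varphi:P\to R\langle u\rangle,\qquad
\varphi:P\sqcup P'\to\sD\langle u,u'\rangle .
\]
Setting the variables equal to zero gives morphisms to $R$ and to $\sD$.

Put $H=\fM(R)=F^*(\fM(P)/u)$. The two descriptions of $\fM(\sD)$ make
these modules into a crystal on the crystalline site. Thus $H$ is a
coherent module on $\bX$ with a quasi-nilpotent integrable connection.

Let $Z$ be $P$ or $P\sqcup P'$. Put
$Z^{\mathrm{pd}}=Z[d^{[j]}:j\geq1]\subset Z[1/p]$, and let
$\Fil^iZ^{\mathrm{pd}}$ be the ideal generated by the $d^{[j]}$ with
$j\geq i$. As $Z$ is flat over $\fS$, we have
$Z^{\mathrm{pd}}/\Fil^p=Z/d^p$. Put
\[
\fN(Z)=\varphi^*\fM(Z)\subset\fM(Z),\qquad
\sH(Z)=Z^{\mathrm{pd}}\otimes_Z\fN(Z).
\]
The $p$-completion of $P^{\mathrm{pd}}$ is $R\langle u\rangle$. Hence
\begin{equation}\label{constant}
\sH(P)=\fM(R\langle u\rangle)=R\langle u\rangle\otimes_RH,\qquad
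\fN(P)/d^p=\bigoplus_{j=0}^{p-1}d^jH .
\end{equation}
For $Z=P\sqcup P'$, the map $\varphi$ from $Z$ to the completion of
$Z^{\mathrm{pd}}$ factors through $\sD\langle u,u'\rangle$. Therefore in
$\sH(P\sqcup P')$ we have Taylor's formula
\begin{equation}\label{taylor}
\pr_2(h)=\sum_I\tau^{[I]}\,\nabla^Ih\qquad(h\in H),
\end{equation}
where $\tau_l=\pr_2(t_l)-t_l=d\,\xi_l$ for $1\leq l\leq N$.

\begin{lemma}\label{graded}
There is a Griffiths transverse filtration
$H=\Fil^0\supset\dots\supset\Fil^{n+1}=0$ such that, with $\Fil^aH=H$
for $a<0$,
\[
d^n\fM(P)/d^p\fN(P)=\bigoplus_{j=0}^{p-1}d^j\,\Fil^{n-j}H .
\]
Its graded pieces are torsion free.
\end{lemma}
\begin{proof}
Let $U$ be the left side, and let $y=\sum_jd^jh_j$ be an element of $U$.
Over $P\sqcup P$, the pull-back of $U$ contains
\[
\pr_2(y)=\sum_{j+|I|<p}d^{\,j+|I|}(1+\xi_0)^j\,
\frac{\xi^I}{I!}\,\nabla^Ih_j .
\]
By Lemma \ref{pd} and flatness, $(P\sqcup P)/(p^m,d^p)$ is free over
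$P/(p^m,d^p)$, with a basis containing all monomials of degree $<p$ in
$\xi_0,\dots,\xi_N$. Taking the coefficients of $\xi_0$ and of $\xi_l$,
we get
\[
\sum_jj\,d^jh_j\in U,\qquad\sum_jd^{j+1}\nabla_lh_j\in U .
\]
The differences of the integers $0,\dots,p-1$ are units, so the first
relation shows that $U$ is graded. This defines the filtration. It is
decreasing because $dU\subset U$, and $\Fil^0H=H$ because
$\fN\subset\fM$. The second relation is Griffiths transversality. The
submodule $\Fil^aH$ is the image of $\fN\cap d^a\fM$ in $\fN/d$, so it
does not depend on the chart.

The modules $M(P)/\fM(P)$ and $M(P)/\fN(P)$ are torsion free. Hence so
are $H=\fN(P)/d$ and
$\fN(P)/d^n\fM(P)\cong\bigoplus_{a=1}^nH/\Fil^aH$. This gives the last
statement.
\end{proof}

For $0\leq a\leq n$ and $Z$ as above, let $\Fil^a\sH(Z)$ be the set of
elements
\begin{equation}\label{decomp}
h=d^ay+\sum_i\sigma_i\otimes y_i,
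\end{equation}
where $y\in\fM(Z)$, $d^ay\in\fN(Z)$,
$\sigma_i\in\Fil^pZ^{\mathrm{pd}}$ and $y_i\in\fN(Z)$. By Lemma
\ref{graded}, $\Fil^aH\subset\Fil^a\sH(P)$. We have
$\Fil^pZ^{\mathrm{pd}}\subset p^{p-1}Z[d/p]$, so we can define
\[
\psi_a(h)=(d/p)^a\otimes y+\sum_i(\sigma_i/p^a)\otimes y_i
\ \in\ Z[d/p]\otimes_Z\fM(Z).
\]
This does not depend on the expression \eqref{decomp}. Indeed, $d$ is
injective on $\fN(Z)$, so $\Fil^pZ^{\mathrm{pd}}\otimes_Z\fN(Z)$ embeds
in $\sH(Z)$, with quotient $\fN(Z)/d^p$. If $h=0$, it follows that
$d^ay=d^py'$ and $\sum\sigma_i\otimes y_i=-d^p\otimes y'$ for some
$y'\in\fN(Z)$, and then the two terms of $\psi_a(h)$ cancel.

The maps $\psi_a$ are compatible with $\pr_1$ and $\pr_2$. We have
$\psi_{a-1}=p\psi_a$ on $\Fil^a\sH(Z)$, and for $0\leq i\leq a$,
\begin{equation}\label{linear}
\psi_a(\sigma h)=(\sigma/p^i)\,\psi_{a-i}(h)\qquad
\big(\sigma\in\Fil^iZ^{\mathrm{pd}},\ h\in\Fil^{a-i}\sH(Z)\big).
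\end{equation}
One reads this off from the definition, separately for $\sigma\in d^iZ$
and for $\sigma\in\Fil^pZ^{\mathrm{pd}}$.

Since $\varphi(d)/p\in R\langle u\rangle$, Frobenius extends to a map
$P[d/p]\to R\langle u\rangle$. Following $\psi_a$ by base change along
this map, we obtain $F$-linear maps $\varphi_a:\Fil^aH\to\sH(P)$. In the
notation of \eqref{decomp},
\begin{equation}\label{phia}
\varphi_a(h)=(\varphi(d)/p)^a\,\varphi(y)
+\sum_i(\varphi(\sigma_i)/p^a)\,\varphi(y_i).
\end{equation}

\begin{lemma}\label{object}
The maps $\varphi_a$ take their values in $H$, and
$(H,\nabla,\Fil,\varphi_\bullet)$ is an object of
$\MF^\nabla_{[0,n]}(\bX/W)$.
\end{lemma}
\begin{proof}
Let $h\in\Fil^aH$, and let $\varphi'_a$ be the map for the second chart.
Apply $\psi_a$ to \eqref{taylor} and use \eqref{linear}. Then change the
base along $\varphi:(P\sqcup P')[d/p]\to\sD\langle u,u'\rangle$. We get,
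in $\sD\langle u,u'\rangle\otimes_RH$,
\begin{equation}\label{glue}
\pr_2\big(\varphi'_a(h)\big)=
\sum_I\frac{\varphi(\tau^{[I]})}{p^{i}}\,
\varphi_{a-i}(\nabla^Ih),\qquad i=\min(|I|,a).
\end{equation}
The right side does not involve $u'$. By \eqref{constant}, this shows
that $\varphi'_a(h)\in H$. So \eqref{glue} is an identity over $\sD$.

Take the two charts equal, and reduce modulo the divided square of the
ideal of the diagonal. With $\varphi_{-1}=p\varphi_0$ we obtain
\[
\nabla_l\varphi_a(h)=t_l^{p-1}\varphi_{a-1}(\nabla_lh),
\]
which is horizontality. For two different charts, the restriction of
\eqref{glue} to the diagonal is the gluing formula of
\cite[Theorem 2.3]{Fa}.

It remains to see that $\Phi$ is bijective. Set $u=0$ in \eqref{phia}.
Then $\varphi(d)/p$ becomes $1$, and $\varphi(\sigma_i)/p^a$ is
divisible by $p$ because $a\leq p-2$. So modulo $p$, $\varphi_a(h)$ is
the class of $1\otimes y$ in $H=F^*(\fM(P)/u)$. By Lemma \ref{graded},
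the elements $y$ which occur generate $\fM(P)$ modulo $d$. Hence $\Phi$
is surjective.

The images of the sums $\bigoplus_{a\geq b}\Fil^aH$ filter $\tilde H$,
with graded pieces $\Gr^bH$. So $F^*\tilde H$ is torsion free, and it
has the same length as $H$ at the generic point of $X$. The kernel of
$\Phi$ vanishes at that point, and is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
On a chart, let $\bar R$ be the integral closure of $R$ in a maximal
connected ind-finite \'etale extension of $R[1/p]$. Let $\bar R^\flat$
be the tilt of its completion, and let $\Ainf=W(\bar R^\flat)$ and
$\Acr$ be the period rings. Choose $p$-power roots of the $t_l$ and of
$p$. They give a map $P\to\Ainf$.

The group $\DD(H)$ consists of the $R$-linear maps $H\to\Acr/p^m$ which
respect the filtrations and the $\varphi_a$. Its length is the length of
$H$ at the generic point of $X$ \cite[Theorem 2.4]{Fa}, which is the
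length of $V$. The Galois action and the gluing between charts are
defined by viewing $\Acr\otimes_RH$ as the value of the crystal $H$ on
$\Acr$.

Let $\chi\in\Hom(V,\Z/p^m)$. It gives a $\varphi$-equivariant $P$-linear
map
\[
\chi:\fM(P)\to W_m(\bar R^\flat[1/d]).
\]
The image is finitely generated over $P$ and stable under $\varphi$. So
the Witt coordinates of its elements are power bounded, and the image
lies in $\Ainf/p^m$. Restrict $\chi$ to $\fN(P)$, extend scalars, and
restrict to $H\subset\sH(P)$. We get a map $H\to\Acr/p^m$. By
\eqref{decomp} and \eqref{phia} it belongs to $\DD(H)$.

This construction is base change along the morphism of prisms
$\varphi:(\Ainf,d)\to(\Acr,p)$, and $\fM(\Acr)$ is the value of the
crystal $H$ on $\Acr$. Hence it is Galois equivariant and independent of
the chart. It defines a map of local systems
$\Hom(V,\Z/p^m)\to\DD(H)$. As the lengths agree, it suffices to prove
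that this map is injective.

Let $\chi$ be an element of the kernel with $p\chi=0$. We view it as a
map $\fM(P)\to\bar R^\flat$. Since $\Acr/\Fil^p=\Ainf/d^p$ is
$p$-torsion free, $\chi(\fN(P))$ is divisible by $d^p$. So
$\chi(\fM(P))$ is divisible by $d^{p-n}$. If $\chi(\fM(P))$ is divisible
by $d^s$ with $s\geq1$, then $\chi(\fN(P))$ is divisible by $d^{ps}$,
and $\chi(\fM(P))$ by $d^{ps-n}$. As $ps-n>s$, we conclude that
$\chi=0$.
\end{proof}

\section{Applications}
We first put the two preceding sections together.

\begin{theorem}\label{main}
Let $\bX$ be a connected smooth separated $p$-adic formal scheme over
$W$, let $\Sigma\subset\bX(W)$ be a test set, and let $V$ be a local
system of finite abelian $p$-groups on the generic fiber. The following
are equivalent:
\begin{itemize}
\item[(i)] $V$ is crystalline of level $\leq n$;
\item[(ii)] $V_x$ is crystalline of level $\leq n$ for all $x\in\bX(W)$;
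\item[(iii)] $V_x$ is crystalline of level $\leq n$ for all
$x\in\Sigma$.
\end{itemize}
\end{theorem}
\begin{proof}
The functor $\DD$ commutes with pull-back. So under (i), each $V_x$
comes from a Fontaine-Laffaille module over $W$. Such a module is a
quotient of a free one with jumps in $[0,n]$, and (ii) follows from
\cite{FL}. Clearly (ii) implies (iii). By Theorems \ref{lattice} and
\ref{module}, (iii) implies (i).
\end{proof}

On a projective curve and for $n\leq p-3$, this is a dichotomy. Either
all rational fibers of $V$ are crystalline of level $\leq n$, or those
which are lie in finitely many residue discs.

\begin{corollary}\label{higgs}
Let $\bX$ be projective and $\Sigma$ a test set. The category of
periodic Higgs-de Rham sequences of type $(0,f)$ and level $\leq n$ on
$X$ is equivalent to the category of continuous finite dimensional
$\F_{p^f}$-representations of $\pi_1(\bX^0)$ whose fibers over $\Sigma$
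are crystalline of level $\leq n$.
\end{corollary}
\begin{proof}
By \cite[Corollary 3.9]{LSZ1}, the first category is equivalent to that
of crystalline $\F_p$-representations of level $\leq n$ with an action
of $\F_{p^f}$. As $\bX$ is projective, $\bX^0$ and the generic fiber of
the completion of $\bX$ have the same finite local systems. Now apply
Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{flows}
Let $\bX$ be projective and $\Sigma$ a test set. The category of
periodic Higgs-de Rham flows over $\bX$ of period $f$ and level
$\leq n$, in the sense of \cite{LSZ2}, is equivalent to the category of
continuous representations $T$ of $\pi_1(\bX^0)$ on finite free
$W(\F_{p^f})$-modules such that $T_x[1/p]$ is crystalline with jumps in
$[0,n]$ for all $x\in\Sigma$.
\end{corollary}
\begin{proof}
By \cite[Theorem 1.4]{LSZ2}, these flows are equivalent to $p$-torsion
free Fontaine-Faltings modules of level $\leq n$ with an action of
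$W(\F_{p^f})$. Such modules embed fully faithfully in representations,
and the fibers have the stated property by \cite{FL}. Conversely, given
$T$, Theorem \ref{main} attaches an object $H_m$ to each $T/p^m$. Since
$\DD$ is exact and fully faithful, the $H_m$ form an inverse system with
an action of $W(\F_{p^f})$. Its limit is $p$-torsion free and gives $T$.
\end{proof}

\begin{corollary}\label{families}
Let $\bX$ be projective and $g:Y\to\bX^0$ smooth and proper. Suppose
that for all $x$ in a test set, $Y_x$ has a smooth proper model over
$W$. Then for $i\leq n$, $R^ig_*\F_p$ corresponds to a periodic Higgs-de
Rham sequence of type $(0,1)$ on $X$.
\end{corollary}
\begin{proof}
By Fontaine and Messing \cite{FM}, the mod $p$ \'etale cohomology in
degree $i\leq p-2$ of the geometric generic fiber of a smooth proper
$W$-scheme is crystalline of level $\leq i$. Apply proper base change
and Corollary \ref{higgs}.
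\end{proof}

The next statement contains a purity theorem, as the case of an open
immersion. For $n\leq p-3$ it also covers maps which are inseparable
modulo $p$.

\begin{corollary}\label{pullback}
Let $g:\bY\to\bX$ be a morphism of formal schemes as in Theorem
\ref{main}. Suppose that on closed fibers it is dominant, and
generically smooth if $n=p-2$. If $g^*V$ is crystalline of level
$\leq n$, so is $V$.
\end{corollary}
\begin{proof}
The set $g(\bY(W))$ is a test set, and the fibers of $V$ over it are
fibers of $g^*V$.
\end{proof}

Finally we show that the density conditions are needed.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] Let $\bX=\Spf R$ be affine of positive dimension, and suppose
that $\Sigma\subset\bX(W)$ is not dense modulo $p$. There is an
$\F_p$-local system with trivial fibers over $\Sigma$ which is not
crystalline of level $\leq p-2$.
\item[(ii)] There are an elliptic curve $\bX$ over $W$, a set
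$\Sigma\subset\bX(W)$ which is dense modulo $p$, and a two dimensional
$\F_p$-representation of $\pi_1(\bX^0)$ which is not crystalline of
level $\leq p-2$, although its fibers over $\Sigma$ are.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Choose $a\in R\setminus pR$ whose reduction has a zero on $X$ and
vanishes on the image of $\Sigma$. The equation $y^p-y=a/p$ defines a
finite cover of the generic fiber. It is \'etale, because
$|py^{p-1}|\leq|p|^{1/p}<1$ on it. Let $V$ be the direct image of
$\F_p$. If $a(x)\in pW$, the fiber of the cover splits, and $V_x$ is
trivial. If $a(x)$ is a unit, the roots have valuation $-1/p$, and $V_x$
is not trivial.

Suppose that $V$ came from an object $H$ of level $\leq p-2$. The graded
pieces of $H$ are locally free \cite[Theorem 2.1]{Fa}. One trivial fiber
forces $\Fil^1H=0$. Then all fibers are unramified, hence trivial. This
is a contradiction.

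(ii) Let $\bY$ be an elliptic curve over $W$ with ordinary reduction,
and let $g:\bY\to\bX=\bY/\mu_p$ be the quotient by its canonical
subgroup. This $\mu_p$-torsor defines an extension
\[
0\to\F_p(1)\to V\to\F_p\to0
\]
on $\bX^0$, which splits at $x$ exactly when $x$ lies in
$\Sigma=g(\bY(W))$. On closed fibers, $g$ is bijective with zero
differential. So $\Sigma$ meets each residue disc in exactly one class
modulo $p^2$. In particular it is dense modulo $p$, and
$\Sigma\neq\bX(W)$.

We have $\F_p(1)\cong\F_p(2-p)$. So $V_x$ is crystalline of level
$\leq p-2$ for $x\in\Sigma$. Conversely, suppose that $V_x$ is so. Its
Fontaine-Laffaille module is then an extension of a rank one object with
jump $0$ by a rank one object with jump $p-2$. The map $\varphi_0$ is
zero on the subobject and bijective on the quotient, so its image splits
the extension. Thus $x\in\Sigma$. Hence $V$ does not satisfy condition
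(ii) of Theorem \ref{main}, and it is not crystalline of level
$\leq p-2$.
\end{proof}

\begin{remark}
For $n\leq p-3$ and $\bX$ affine, Theorem \ref{main} and Proposition
\ref{sharp}(i) show that a set of rational points detects crystalline
local systems if and only if it is dense modulo $p$. For $n=p-2$ we have
not determined all such sets. The isogeny $g$ above shows that the extra
condition in Corollary \ref{pullback} cannot be dropped. We make no
claim for levels above $p-2$ or for ramified base rings.
\end{remark}

\begin{thebibliography}{LSZ2}

\bibitem[BL]{BL} B. Bhatt, J. Lurie, \emph{The prismatization of
$p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BS1]{BS1} B. Bhatt, P. Scholze, \emph{Prisms and prismatic
cohomology}, Ann. of Math. 196 (2022).

\bibitem[BS2]{BS2} B. Bhatt, P. Scholze, \emph{Prismatic $F$-crystals
and crystalline Galois representations}, Camb. J. Math. 11 (2023),
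arXiv:2106.14735.

\bibitem[Br]{Br} C. Breuil, \emph{Une application du corps des normes},
Compositio Math. 117 (1999).

\bibitem[DY]{DY} H. Diao, Z. Yao, \emph{Monodromy and rigidity of
crystalline local systems}, preprint, 2025.

\bibitem[Fa]{Fa} G. Faltings, \emph{Crystalline cohomology and $p$-adic
Galois-representations}, in: Algebraic analysis, geometry, and number
theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem[FL]{FL} J.-M. Fontaine, G. Laffaille, \emph{Construction de
repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem[FM]{FM} J.-M. Fontaine, W. Messing, \emph{$p$-adic periods and
$p$-adic \'etale cohomology}, Contemp. Math. 67 (1987).

\bibitem[GY]{GY} H. Guo, Z. Yang, \emph{Pointwise criteria of $p$-adic
local systems}, preprint, 2024.

\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a
Riemann surface}, Proc. London Math. Soc. 55 (1987).

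\bibitem[IKY]{IKY} N. Imai, H. Kato, A. Youcis, \emph{An integral
analogue of Fontaine's crystalline functor}, arXiv:2504.16282.

\bibitem[Ki]{Ki} M. Kisin, \emph{Crystalline representations and
$F$-crystals}, in: Algebraic geometry and number theory, Progr. Math.
253, Birkh\"auser, 2006.

\bibitem[LSZ1]{LSZ1} G. Lan, M. Sheng, K. Zuo, \emph{Semistable Higgs
bundles and representations of algebraic fundamental groups: Positive
characteristic case}, arXiv:1210.8280.

\bibitem[LSZ2]{LSZ2} G. Lan, M. Sheng, K. Zuo, \emph{Semistable Higgs
bundles, periodic Higgs bundles and representations of algebraic
fundamental groups}, J. Eur. Math. Soc. 21 (2019), arXiv:1311.6424.

\bibitem[LZ]{LZ} R. Liu, X. Zhu, \emph{Rigidity and a Riemann-Hilbert
correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).

\bibitem[Mo]{Mo} Y. S. Moon, \emph{A note on purity of crystalline local
systems}, preprint, 2022.

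\bibitem[OV]{OV} A. Ogus, V. Vologodsky, \emph{Nonabelian Hodge theory
in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).

\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems},
Publ. Math. IH\'ES 75 (1992).

\bibitem[TVX]{TVX} G. Terentiuk, V. Vologodsky, Y. Xu, \emph{Prismatic
$F$-gauges and Fontaine-Laffaille modules}, preprint, 2024.

\bibitem[Ti]{Ti} Y. Tian, \emph{Finiteness and duality for the
cohomology of prismatic crystals}, J. Reine Angew. Math. 800 (2023).

\bibitem[Ts]{Ts} T. Tsuji, \emph{Crystalline $\Z_p$-representations and
$\Ainf$-representations with Frobenius}, in: $p$-adic Hodge theory,
Simons Symposia, Springer, 2020.

\bibitem[W\"u]{Wu} M. W\"urthen, \emph{Divided prismatic Frobenius
crystals of small height and the category $\MF$}, preprint.

\end{thebibliography}
\end{document}
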